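\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sS}{\mathbb S}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sV}{\mathscr V}
\newcommand{\sH}{\mathscr H}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\hA}{\widehat A}
\newcommand{\hS}{\widehat S}
\newcommand{\tU}{\widetilde U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
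\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title[Generic vanishing for subvarieties of abelian varieties]{Generic vanishing fails for smooth subvarieties of abelian varieties in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Much of the theory of complex varieties of maximal Albanese dimension rests on the generic vanishing theorem of Green and Lazarsfeld \cite{GL87}. Its sheaf theoretic form, conjectured in \cite{GL91} and established in \cite{Hac04} (see also \cite{PP11}), reads as follows.

\begin{thm}\label{GV}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $\lambda:X\to A$ be a morphism to an abelian variety that is generically finite onto its image. Let $\sL$ be the pullback of the Poincar\'e bundle to $X\times\hA$ and let $\pi:X\times\hA\to\hA$ be the projection. Then
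$$R^i\pi_*\sL=0\qquad\text{for } i<n.$$
In particular $\chi(X,\omega_X)\geq0$.
\end{thm}

Hacon and Kov\'acs \cite{HK15} showed that in characteristic $p>0$ one can have $R^i\pi_*\sL\neq0$ for some $i<n$, with $X$ smooth and $\lambda$ separable. Their examples come from the failure of Grauert--Riemenschneider vanishing, so $n\geq3$ and $\lambda$ is not finite. For $p\geq 3$ and every $n\geq2$, Filipazzi \cite{Fil18} found examples that are finite covers of abelian varieties. Positive results are known under lifting hypotheses \cite{PP11,Wan} and up to Frobenius nilpotence \cite{HP16}. Baudin \cite{Bau25} proved that $\chi(X,\omega_X)\geq0$ when $X$ is weakly ordinary, and asked what happens without this hypothesis.

We determine exactly which sets of degrees can violate \eqref{GV} in characteristic $p$. Each such set occurs for a smooth subvariety of an abelian variety, and with nonvanishing at every point of $\Pic^0$. We also find the dimensions in which such a subvariety can have $\chi(X,\omega_X)<0$.

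\begin{notation}\label{not}
From now on $k$ is an algebraically closed field of characteristic $p>0$, and $A$ is an abelian variety of dimension $g$ over $k$. For a morphism $\lambda:X\to A$ from a smooth projective variety of dimension $n$, define $\sL$ and $\pi$ as in \eqref{GV}. Let $r_i$ be the rank of $R^i\pi_*\sL$, so that $r_i=h^i(X,\lambda^*P)$ for general $P\in\hA$.

We call $\lambda$ \emph{good} if it is an Albanese morphism of $X$, it is finite and generically unramified, and, when $g>2n$, it is a closed embedding.
\end{notation}

\begin{thm}\label{t-1}
Let $n\geq2$ and $I\subseteq\{0,\dots,n-1\}$. The following are equivalent.
\begin{enumerate}
\item There are a smooth projective variety $X$ of dimension $n$ and a morphism to an abelian variety, generically finite onto its image, such that
$$I=\{i<n\mid R^i\pi_*\sL\neq0\}.$$
\item For every abelian variety $A$ of dimension $g\geq n$ there is a good morphism $\lambda:X\to A$ with $\dim X=n$ such that $R^i\pi_*\sL=0$ for all $i<n$ not in $I$, and
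$$H^i(X,P)\neq0\qquad\text{for all } i\in I\text{ and all } P\in\Pic^0(X).$$
\item $0\notin I$, and if $n\geq3$ and $1\in I$, then $2\in I$.
\end{enumerate}
\end{thm}

For instance, in every characteristic $p>0$, every abelian variety of dimension at least $5$ contains a smooth surface $X$ with $H^1(X,P)\ne0$ for all $P\in\Pic^0(X)$. The restriction in (3) comes from the inequality $r_1\leq r_2$, proved in \eqref{p-pos}. In degrees $\geq2$ the sheaves themselves can be prescribed, up to a twist.

\begin{thm}\label{t-2}
Let $2\leq n\leq g$. Let $K$ be a bounded complex of vector bundles on $\hA$ with $K^i=0$ for $i<2$, and let $M$ be an ample line bundle on $\hA$. For every $m\gg0$ there is a good morphism $\lambda:X\to A$ with $\dim X=n$ such that, for all $i<n$ and all $P\in\hA\setminus\{0\}$,
$$R^i\pi_*\sL\simeq\sH^i(K)\otimes M^{-m}\qquad\text{and}\qquad h^i(X,\lambda^*P)=\dim H^i(K\otimes\kappa(P)).$$
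\end{thm}

For a partition $\mu$ of $n$, let $s_\mu(\Omega_X)$ be the degree of the corresponding Schur polynomial in the Chern roots of $\Omega_X$. These numbers form a basis of the Chern numbers.

\begin{thm}\label{t-3}
Let $n\geq 1$ and $g>2n$.
\begin{enumerate}
\item An inequality $\sum a_\mu s_\mu(\Omega_X)\geq0$ with real coefficients holds for all smooth subvarieties $X\subset A$ of dimension $n$ if and only if $a_\mu\geq0$ for all $\mu$.
\item $A$ contains a smooth subvariety $X$ of dimension $n$ with $\chi(X,\omega_X)<0$ if and only if $n\geq4$.
\end{enumerate}
\end{thm}

Thus the inequalities of Fulton and Lazarsfeld \cite{FL83} generate all homogeneous linear inequalities among the Chern numbers of these subvarieties. Note that $A$ may be ordinary in all three theorems.

\begin{rem}
For \eqref{t-1} and \eqref{t-2} we use the Godeaux--Serre method \cite{Ser58} of approximating classifying stacks, developed in \cite{Tot99,ABM21}. We twist the group schemes over $A$, much as $\alpha_p$ is twisted over $\P^1$ in \cite{MB81}. The main work is to construct group schemes whose cohomology stops in degree $2$ within a given range. The use of syzygies to prescribe cohomology is as in \cite{EG79}. For \eqref{t-3} we combine the Schubert variety test of \cite{FL83} with Frobenius pullback, a source of counterexamples since \cite{Szp79} (see also \cite{LR97}).
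\end{rem}

\begin{rem}
We do not determine the smallest $g$ for which embedded examples exist. Nor do we determine the best lower bound for $r_2/r_1$: for $n\geq 3$ our examples have $r_2\geq p^gr_1$. The singular examples in characteristic $0$ of \cite{HK15} are not considered here.
\end{rem}

\section{Preliminaries}

Let $\bR\hS:\mathbf D(A)\to\mathbf D(\hA)$ and $\bR S:\mathbf D(\hA)\to\mathbf D(A)$ be the Fourier--Mukai functors. By \cite{Muk81}, $\bR\hS\circ\bR S\simeq(-1_{\hA})^*[-g]$ and $\bR\hS(\sO_A)\simeq\kappa(0)[-g]$. The transform of an ample line bundle is a nonzero vector bundle in degree $0$, and that of an anti-ample line bundle is a vector bundle in degree $g$.

\begin{lem}\label{l-E}
Let $K$ and $M$ be as in \eqref{t-2}. For $m\gg0$ there are a vector bundle $E$ on $A$ and a morphism $K\otimes M^{-m}\to\bR\hS(E)[-2]$ whose cone is isomorphic to a bounded complex of vector bundles in degrees $\geq g+2$.
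\end{lem}

\begin{proof}
For $m\gg0$, all twists of the bundles $K^i\otimes M^{-m}$ by elements of $\Pic^0(\hA)$ have cohomology only in degree $g$. So $F^i=(-1_A)^*R^gS(K^i\otimes M^{-m})$ is a vector bundle, and these form a complex $F$ with $\bR\hS(F)\simeq K\otimes M^{-m}$.

Choose a quasi-isomorphism $C\to F$, where $C$ is a bounded above complex of finite sums of anti-ample line bundles, and put $E=\operatorname{coker}(C^1\to C^2)$. Since $F^i=0$ for $i<2$, we have $F\simeq(E\to C^3\to C^4\to\cdots)$, and $\Tor_1(E,\kappa(a))=H^1(F\otimes\kappa(a))=0$ for all $a\in A$. Hence $E$ is locally free. The projection $F\to E[-2]$ has cone $(C^3\to C^4\to\cdots)$, with $C^3$ in degree $2$. Now apply $\bR\hS$.
\end{proof}

\begin{lem}\label{l-Lef}
Let $n\geq2$, and let $Q$ be a smooth open subset of a projective variety $\overline Q$ of dimension $d>n$, such that $Z=\overline Q\setminus Q$ has codimension at least $n+2$. Let $\sV$ be a vector bundle on $Q$, let $T$ be a variety, and let $\mathscr M$ be a line bundle on $\overline Q\times T$. Then $d-n$ successive general hypersurfaces of large degrees cut out of $\overline Q$ a smooth projective variety $X\subset Q$ of dimension $n$ with the following properties.
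\begin{enumerate}
\item For every $T'\to T$ of finite type and every $j<n$, restriction from $Q\times T'$ to $X\times T'$ induces an isomorphism on $R^j\pr_{T'*}(\sV\otimes\mathscr M)$.
\item If a smooth morphism $f:Q\to A$ with $g\geq n$ is given in advance, then $f|_X$ is finite and generically unramified, and it is a closed embedding if $g>2n$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $\overline Q$ in a projective space. We omit pullbacks under projections from the notation. Let $\mathscr G$ be a coherent extension of $\sV^\vee\otimes\omega_Q$ to $\overline Q$, and put
$$\mathscr D=\bR\mathscr Hom(\mathscr G,\omega^\bullet_{\overline Q})[-d],\qquad\text{so that}\quad\mathscr D|_Q\simeq\sV.$$
For $e\gg0$ the sheaf $\mathscr G(e)\otimes\mathscr M^{-1}$ has no higher direct images on $T$. It is flat over $T$, so this remains true over every $T'$. By Grothendieck duality, $\bR\pr_{T'*}(\mathscr D(-e)\otimes\mathscr M)$ lies in degrees $\geq d$.

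The local cohomology of $\omega^\bullet_{\overline Q}$ along $Z$ lies in degrees $\geq-\dim Z$. Hence that of $\mathscr D$ lies in degrees $\geq n+2$, and so does that of its flat pullback along $Z\times T'$. It follows that on $Q\times T'$
$$R^j\pr_{T'*}(\sV(-e)\otimes\mathscr M)=0\qquad\text{for } j\leq n.$$
So restriction to a hypersurface $H$ of degree $e$ is an isomorphism in degrees $<n$. If $H$ is general, then $\overline Q\cap H$ is irreducible, $Q\cap H$ is smooth, and $Z\cap H$ still has codimension at least $n+2$. Repeat until the dimension is $n$. The boundary is then empty, and (1) follows.

An irreducible set of positive dimension imposes at least $e+1$ conditions on hypersurfaces of degree $e$. So for $e\geq g$ a general $H$ contains no positive dimensional component of any fiber of $f$. The largest fiber dimension, initially $d-g\leq d-n$, thus drops at each step until it is $0$, and $f|_X$ is finite.

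The length two subschemes of fibers of $f$ form a family of dimension at most $2d-g$, and the nonreduced ones form a family of dimension at most $2d-g-1$. Each imposes two conditions on $H$, so both bounds drop by two at each step. On $X$ they are $2n-g$ and $2n-g-1<n$. This proves (2).
\end{proof}

We use the cohomology of affine group schemes as in \cite{Jan03}. If $R$ is a product of general linear groups, then $H^j(R,k)=0$ for $j>0$. Also $H^*(R,V)=0$ if a central torus of $R$ has no nonzero invariants in $V$. A finite connected group scheme is called \emph{infinitesimal}.

\begin{prop}\label{p-app}
Let $2\leq n\leq g$, and let $R$ and $J$ be products of general linear groups. Let $\Gamma$ be an infinitesimal group scheme on which $R\times J$ acts, and put $G=\Gamma\rtimes R$. Assume that no character of the center of $J$ occurs in two of the $J$-modules $H^0(G,k),\dots,H^n(G,k)$. Fix a $J$-torsor on $A$, and let $\sH^j$ be the vector bundle associated with $H^j(G,k)$. Then there is a good morphism $\lambda:X\to A$ with $\dim X=n$ such that for $i<n$ and $P\in\hA$,
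$$R^i\pi_*\sL\simeq\bigoplus_{j\le i} R^{i-j}\hS(\sH^j),\qquad H^i(X,\lambda^*P)\simeq\bigoplus_{j\le i} H^{i-j}(A,\sH^j\otimes P).$$
\end{prop}

\begin{proof}
Let $s\gg0$.

\emph{Step 1: approximating $BR$.} Suppose first that $R=\GL(U)$. In the projective space of lines in $\Hom(k^s,U)\oplus\Hom(U,k^s)\oplus k^s$, consider the open set of points $[\alpha:\beta:z]$ with $\alpha$ surjective, $\beta$ injective and $z\neq0$. Map it by $[\beta\alpha:z]$ to the weighted projective space in which the matrix entries have weight $2$ and the coordinates of $z$ have weight $1$. On the charts $z_i=1$ one sees that this map is an $R$-torsor over the smooth variety $Q_R$ of points where the matrix has rank $\dim U$ and $z\ne0$.

The complement of our open set, and the boundary of $Q_R$ in its closure, both have codimension greater than $s-\dim U$. By the first fact, the total space of the torsor has $H^0(\sO)=k$ and $H^j(\sO)=0$ for $0<j<s-\dim U$. Therefore $H^a(R,V)\simeq H^a(Q_R,\sV)$ for $a<s-\dim U$, where $V$ is any $R$-module and $\sV$ is the associated bundle. For general $R$, take products.

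By the second fact we may apply \eqref{l-Lef}, with $n+2$ in place of $n$. We obtain a smooth projective variety $Y$ with an $R$-torsor $\widetilde Y\to Y$ such that
\begin{equation}\label{eq-Y}
H^a(R,V)\simeq H^a(Y,\sV)\qquad\text{for } V=H^b(\Gamma,k)\text{ and } a,b\leq n+1.
\end{equation}

\emph{Step 2: approximating $BG$.} Let $\P$ be the space of lines in $(\sO(\Gamma)\oplus k)^{\oplus s}$. It carries an action of $\Gamma\rtimes(R\times J)$. The regular representation $\sO(\Gamma)$ is free of rank one over the algebra of distributions of $\Gamma$, and a generator has trivial stabilizer. Let $\P^\circ$ be the set of points where some coordinate in $\sO(\Gamma)$ is a generator and some coordinate in $k$ is nonzero. It is open and invariant, its complement has codimension at least $s$, and $\Gamma$ acts freely on it.

Thus $\P^\circ/\Gamma$ is smooth, and $H^b(\Gamma,k)\simeq H^b(\P^\circ/\Gamma,\sO)$ for $b\leq n+1$. Put
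$$Q_0=(\widetilde Y\times\P^\circ)/G.$$
The $G$-torsor over $Q_0$ gives a $J$-equivariant map from the Hochschild--Serre spectral sequence of $\Gamma\subset G$ to the Leray spectral sequence of $Q_0\to Y$. By \eqref{eq-Y} it is an isomorphism on $E_2^{a,b}$ for $a,b\leq n+1$. Hence $H^j(G,k)\simeq H^j(Q_0,\sO)$ as $J$-modules for $j\leq n$.

\emph{Step 3: twisting over $A$.} On $A\times Y$ we have an $(R\times J)$-torsor, which is Zariski locally trivial. Let $W$, $\overline Q$ and $Q$ be the associated bundles with fibers $\P$, $\P/\Gamma$ and $\P^\circ/\Gamma$. The variety $\overline Q$ is projective, because a power of $\sO_\P(1)$ descends to a linearized ample line bundle on $\P/\Gamma$. The boundary $\overline Q\setminus Q$ has codimension at least $s$.

The projection $f:Q\to A$ is the bundle with fiber $Q_0$ associated with the given $J$-torsor. So $f$ is smooth, and $\bR f_*\sO_Q$ is associated with the complex of $J$-modules $\bR\Gamma(Q_0,\sO)$. Decomposing this complex according to the characters of the center of $J$ gives
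$$\tau_{\leq n}\bR f_*\sO_Q\simeq\bigoplus_{j\leq n}\sH^j[-j].$$
Apply \eqref{l-Lef} with $\sV=\sO_Q$, $T=\hA$, and the pullback of the Poincar\'e bundle. The resulting $\lambda=f|_X$ satisfies the two formulas, by flat base change and the projection formula.

\emph{Step 4: $\lambda$ is an Albanese morphism.} Since $\Gamma$ is infinitesimal, $W\to\overline Q$ is a finite universal homeomorphism. The preimage $X'\subset W$ of $X$ is a set theoretic intersection of $\dim W-n$ ample divisors. So the smooth variety $W\setminus X'$ is covered by $\dim W-n$ affine open sets. Artin vanishing and Poincar\'e duality give $H^j_c(W\setminus X',\mathbb Q_\ell)=0$ for $j\leq n$ and $\ell\neq p$. As $n\geq2$, we get $b_1(X)=b_1(W)=2g+b_1(Y)$. Moreover $b_1(Y)=0$, because $H^1(Y,\sO_Y)=H^1(R,k)=0$.

Thus $\lambda^*:\hA\to\Pic^0(X)_{\rm red}$ is a homomorphism of abelian varieties of the same dimension. It is injective on points because $H^0(X,\lambda^*P)=H^0(A,P)$. It is injective on tangent spaces because $H^1(A,\sO_A)$ injects into $H^1(Q,\sO_Q)=H^1(X,\sO_X)$. So it is an isomorphism.
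\end{proof}

\section{Examples}

Fix an integer $N\geq3$. We write $k(w)$ for the character of $\Gm$ of weight $w$.

\begin{ex}\label{e-sph}
Let $V$ be a finite dimensional vector space, and let $q>N(p-1)\dim V$ be a positive power of $p$. Let $\alpha_V=\Spec\big(\Sym V/(x^p\mid x\in V)\big)$ with $V$ primitive. Let $\Delta$ be the infinitesimal group scheme whose algebra of distributions is $k[\xi]/(\xi^q)$ with $\xi$ primitive. Let $\Gm$ act with weight $1$ on $V$ and on $\xi$. Then $\Gm\times\GL(V)$ acts on $\Sigma_V=\alpha_V\times\Delta$.

The minimal resolution of $k$ over $k[\xi]/(\xi^q)$ shows that
$$H^{2b}(\Delta,k)=k(-bq),\qquad H^{2b+1}(\Delta,k)=k(-bq-1).$$
The normalized Hochschild complex shows that the weights of $H^j(\alpha_V,k)$ lie between $j$ and $j(p-1)\dim V$, and that the weight $1$ part of $H^*(\alpha_V,k)$ is $V$, in degree $1$. Take the weight $0$ part of the K\"unneth formula. As $\GL(V)$-modules, we find
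\begin{equation}\label{eq-sph}
H^j(\Sigma_V\rtimes\Gm,k)\simeq\begin{cases}k& j=0,\\ V& j=2,\\ 0&\text{for the other } j\leq N.\end{cases}
\end{equation}
\end{ex}

Degree $1$ is harder. The group scheme $\alpha_p$ has cohomology in every degree, and we need to keep the part in degrees $\leq2$ while removing the rest.

\begin{prop}\label{p-moore}
There are a vector space $U$ and an infinitesimal group scheme $\Gamma$ with an action of $\GL(U)\times\Gm$ such that, as $\Gm$-modules,
\begin{equation}\label{eq-moore}
H^j(\Gamma\rtimes\GL(U),k)\simeq\begin{cases}k& j=0,\\ k(1)& j=1,\\ k(p)& j=2,\\ 0& 3\leq j\leq N.\end{cases}
\end{equation}
\end{prop}

We first realize this cohomology with an infinite dimensional Hopf algebra, modeled on the Moore space obtained by attaching a disc to a circle along a map of degree $p$. We then pass to a finite quotient.

\begin{notation}
Let $U$ be a vector space with $\dim U\geq N+2$, and put $\tU=kv\oplus U$. Let $\Pi\subset\GL(\tU)$ be the stabilizer of $v$. Then $\Pi=\Pi_u\rtimes\GL(U)$ with $\Pi_u=\Hom(U,kv)$. We regard $\GL(U)$-modules as $\Pi$-modules with trivial action of $\Pi_u$. A $\Pi$-module $V$ is \emph{negligible} if $H^j(\Pi,V)=0$ for all $j\leq N+1$.

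Let $\sS$ be the simplicial vector space that corresponds to $k$, placed in degree $1$, under the Dold--Kan correspondence. Functors are applied to simplicial vector spaces termwise. They preserve weak equivalences, since these are homotopy equivalences.
\end{notation}

\begin{lem}\label{l-neg}
\leavevmode
\begin{enumerate}
\item $H^j(\Pi,k)=0$ for $0<j\leq N+1$. A $\GL(\tU)$-module on which the scalars act with negative weights is negligible.
\item Let $V$ be a finite dimensional $\Pi$-module. There is a $w_0$ such that $V\otimes V'$ is negligible for every $\GL(\tU)$-module $V'$ on which the scalars act with weight $-w\leq-w_0$.
\item Let $\Psi$ be a strict polynomial functor with $\pi_j\Psi(\sS)=0$ for $j\leq N+1$. Then $\Psi(U)^\vee$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\GL(\tU)/\Pi=\tU\setminus0$. Let $\sV$ be the homogeneous vector bundle on it defined by $V$. By \cite[I.4.5, I.4.8, I.5.12]{Jan03} there is a spectral sequence
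$$H^a\big(\GL(\tU),V'\otimes H^b(\tU\setminus0,\sV)\big)\Rightarrow H^{a+b}(\Pi,V\otimes V'),$$
and only the part on which the scalars act trivially contributes.

For $V=k$ we have $H^0(\tU\setminus0,\sO)=\Sym\tU^\vee$, and $H^b=0$ for $0<b<\dim U$. This gives (1). In general $\sV$ descends to a vector bundle $\sV_0$ on the space of lines $\P(\tU)$, and the weight $w$ part of $H^b(\tU\setminus0,\sV)$ is $H^b(\P(\tU),\sV_0(-w))$. This vanishes for $b<\dim U$ and $w\gg0$, which gives (2).

For (3), let $\tU_\bullet$ be the simplicial $\Pi$-module corresponding to the complex $kv\to\tU$ in degrees $1$ and $0$. Its terms are $\tU\oplus k^j$, its quotient by the constant object $\tU$ is $\sS$, and $\tU_\bullet\to U$ is a weak equivalence. So $\Psi(\tU_\bullet)^\vee$ is a resolution of $\Psi(U)^\vee$. It contains the subcomplex $\Psi(\sS)^\vee$, which has no cohomology in degrees $\leq N+1$. The terms of the quotient complex are dual to the parts of $\Psi(\tU\oplus k^j)$ of positive degree in $\tU$. They are negligible by (1).
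\end{proof}

\begin{ex}\label{e-B}
Let $B$ be the associative algebra generated by an element $t$ and the space $\tU$, subject to
$$[\tU,\tU]=0,\qquad t^p=v.$$
It is a cocommutative Hopf algebra with $t$ and $\tU$ primitive, and $v$ is central. The group $\Pi$ acts on $B$, fixing $t$.

Give $t$ \emph{degree} $1$ and $\tU$ degree $p$, and let $c\in\Gm$ act by $c^{-e}$ in degree $e$. This action commutes with $\Pi$, and each graded piece is finite dimensional. Until the end of the proof of \eqref{p-moore}, \emph{weight} refers to a second grading, the one defined by the center of $\GL(U)$. Thus $t$ and $v$ have weight $0$ and $U$ has weight $1$. An element of $\Pi_u$ changes an element of given weight by terms of lower weight.

Since $[t^p,u]=(\ad t)^pu$, eliminating $v$ shows that $B$ is the universal enveloping algebra of the Lie algebra
$$\fh=\langle\, t,U\mid[U,U]=0,\ (\ad t)^pU=0\,\rangle.$$
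Let $\fk=[\fh,\fh]=\bigoplus_{d\geq1}\fk_d$, graded by weight. The group $\Pi_u$ does not preserve $\fh\subset B$. It does fix $\fk$ pointwise, because it changes the generators only by central elements.

Let $C(B)$ be the graded dual of the reduced bar complex of $B$. It is a complex of $(\Pi\times\Gm)$-modules with cohomology $\Ext^*_B(k,k)$. We use the same notation for other connected graded algebras.
\end{ex}

\begin{lem}\label{l-B}
\leavevmode
\begin{enumerate}
\item For $j\leq N$, the hypercohomology $H^j(\Pi,C(B))$ is given by the right side of \eqref{eq-moore}.
\item Let $\Phi_d(U)$ be the weight $d$ part of the free Lie algebra on $k^{p-1}\otimes\Sym^{>0}U$. Then $\fk_d$ has a finite $\GL(U)$-stable filtration with associated graded module $\Phi_d(U)$.
\item $\pi_j\Phi_d(\sS)=0$ for $j\leq\log_2d$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B_0=k[v]$, $B'=k[t]$ and $B''=\Sym\tU$. Then $B$ is the coproduct of the $B_0$-algebras $B'$ and $B''$. These are free over $B_0$, with bases $1,t,\dots,t^{p-1}$ and the monomials in a basis of $U$. So $B$ has a $B_0$-basis of words that alternate between the elements $t,\dots,t^{p-1}$ and the nonconstant monomials. Sorting the words by their last letter shows that $B$ is a free right module over each of the three subalgebras, and that
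\begin{equation}\label{eq-MV}
0\to B\otimes_{B_0}k\to(B\otimes_{B'}k)\oplus(B\otimes_{B''}k)\to k\to0
\end{equation}
is exact. This sequence is $(\Pi\times\Gm)$-equivariant.

(1) Apply $\Ext_B^*(-,k)$ to \eqref{eq-MV}. The generator $t^*$ of $\Ext^1_{B'}(k,k)$ restricts to zero on $B_0$, since $v=t^p$ is decomposable. The space $\Ext^1_{B''}(k,k)=\tU^\vee$ surjects onto $\Ext^1_{B_0}(k,k)=kv^*$. Hence
$$\Ext^1_B(k,k)=kt^*\oplus U^\vee,\qquad\Ext_B^j(k,k)=\textstyle\bigwedge^j\tU^\vee\quad(j\geq2).$$
The modules $\bigwedge^j\tU^\vee$ with $j\geq1$ are negligible by \eqref{l-neg}(1). By the sequence $0\to U^\vee\to\tU^\vee\to kv^*\to0$, the only cohomology of $U^\vee$ in degrees $\leq N+1$ is $H^1(\Pi,U^\vee)=kv^*$. As $\Gm$-modules, $kt^*=k(1)$ and $kv^*=k(p)$. The hypercohomology spectral sequence gives (1).

(2) The quotient of $B$ by the ideal generated by $\fk$ is $\overline B=k[t]\otimes\Sym U$, and $H_*(\fk,k)=\Tor^B_*(\overline B,k)$. As $\overline B$ is free over $B_0$, $B'$ and $B''$, the sequence \eqref{eq-MV} gives $H_j(\fk,k)=0$ for $j\geq2$, and
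$$H_1(\fk,k)=\ker\big(\overline B/(t^p)\to\overline B/(t)\oplus\overline B/(t^p,U)\big)\simeq k^{p-1}\otimes\Sym^{>0}U.$$
A positively graded Lie algebra with $H_2=0$ is free. The associated graded of its lower central series is then canonically the free Lie algebra on $H_1$.

(3) The simplicial algebra $\Sym\sS$ is the bar construction of the polynomial ring $k[x]$, so its homotopy is $\Tor_*^{k[x]}(k,k)$. Hence $\Sym^j\sS$ is contractible for $j\geq2$, and $\Phi_d(\sS)$ is homotopy equivalent to the Lie power $\Lie^d(k^{p-1}\otimes\sS)$.

Curtis's theorem (\cite{Cur63}, see also \cite{IRS20}) states that if $F_\bullet$ is a termwise free simplicial abelian group with $\pi_0F_\bullet=0$, then $\pi_j\Lie^d(F_\bullet)=0$ for $j\leq\lceil\log_2d\rceil$. Apply it to $K(\mathbb Z^{p-1},1)$ and tensor with $k$.
\end{proof}

\begin{proof}[Proof of \eqref{p-moore}]
We modify the pair $(\Pi,B)$ four times, each time preserving the hypercohomology in degrees $\leq N$. All maps are $\Gm$-equivariant, and all filtrations are finite in each degree of the grading by $\Gm$.

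\emph{Step 1.} Let $D=2^{N+1}$, and let $B_1$ be the enveloping algebra of the finite dimensional Lie algebra $\fh/\fk_{>D}$. Since $\fk_{>D}$ is $\Pi$-stable, $\Pi$ acts on $B_1$. We claim that $C(B)/C(B_1)$ has no hypercohomology in degrees $\leq N+1$.

The weight filtration of this complex is $\Pi$-stable, and $\Pi_u$ acts trivially on its graded pieces. So it is enough to prove the claim with $\Pi$ acting through $\GL(U)$. The complex is then equivariantly quasi-isomorphic to the quotient of the two Chevalley--Eilenberg complexes. The terms of that quotient are direct sums of duals of weight spaces of
$$\textstyle\bigwedge^a(kt\oplus U\oplus\fk_{\leq D})\otimes\bigwedge^c\fk_{>D},\qquad c\geq1.$$
By \eqref{l-B}(2), such a weight space has a finite filtration whose associated graded is $\Psi(U)$, where $\Psi$ is a homogeneous part of the functor
$$\textstyle\bigwedge^a(k\oplus\mathrm{id}\oplus\Phi_{\leq D})\otimes\bigwedge^c\Phi_{>D}.$$
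By \eqref{l-B}(3), $\Phi_{>D}(\sS)$ is homotopy equivalent to a simplicial vector space that is zero in degrees $\leq N+1$. Since $c\geq1$, it follows that $\pi_j\Psi(\sS)=0$ for $j\leq N+1$. The claim now follows from \eqref{l-neg}(3). Hence
$$H^j(\Pi,C(B_1))\simeq H^j(\Pi,C(B))\qquad(j\leq N).$$

\emph{Step 2.} Let $q>D$ be a power of $p$, and put $Z=\{x^q\mid x\in\tU\}\subset B_1$. As the elements of $\tU$ commute, $Z$ is a $\Pi$-submodule, isomorphic to a Frobenius twist of $\tU$. Its elements are primitive. They are also central, because $v$ is central and $(\ad u)^q\fh\subset\fk_{>D}$ for $u\in U$. If $u_i$ is a basis of $U$, then $Z$ has the basis $t^{pq},u_i^q$. So $B_1$ is free over $\Sym Z$, by the Poincar\'e--Birkhoff--Witt theorem.

Let $B_2=B_1/(Z)$. It is equivariantly quasi-isomorphic to the Koszul differential graded algebra $B_1\otimes\bigwedge Z$. Filter the dual of the bar complex of this algebra by the total number $a$ of factors from $Z$. The quotient with $a=0$ is $C(B_1)$. On the graded pieces the Koszul differential vanishes, and the $\Ext$ algebra of $\bigwedge Z$ is $\Sym Z^\vee$. So the $a$-th graded piece has $j$-th cohomology
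\begin{equation}\label{eq-Kos}
\Sym^aZ^\vee\otimes\Ext^{j-2a}_{B_1}(k,k).
\end{equation}
Here $\Ext^*_{B_1}(k,k)$ is finite dimensional and independent of $q$, while $\Sym^aZ^\vee$ is a $\GL(\tU)$-module on which the scalars act with weight $-aq$. By \eqref{l-neg}(2), we may fix $q$ so large that \eqref{eq-Kos} is negligible for all $a>0$. Then
$$H^j(\Pi,C(B_2))\simeq H^j(\Pi,C(B_1))\qquad(j\leq N).$$
Note also that each $\Ext^j_{B_2}(k,k)$ is finite dimensional, by \eqref{eq-Kos}.

\emph{Step 3.} Let $\Pi_{u,r}$ be the $r$-th Frobenius kernel of $\Pi_u$, and put $\Pi_r=\Pi_{u,r}\rtimes\GL(U)$. For a $\Pi$-module $V$, the groups $H^*(\Pi,V)$ are the hypercohomology of $\GL(U)$ with values in the weight $0$ part of the Hochschild complex $V\otimes\sO(\Pi_u)^{\otimes\bullet}$. The same holds for $\Pi_r$, with $\Pi_{u,r}$ in place of $\Pi_u$.

The surjection $\sO(\Pi_u)=\Sym U\to\sO(\Pi_{u,r})$ is bijective in weights $<p^r$. So if $V$ is finite dimensional, the two weight $0$ complexes coincide for $r\gg0$. Apply this to $V=\Ext^j_{B_2}(k,k)$ for $j\leq N+1$. We may thus fix $r$ such that
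$$H^j(\Pi_r,C(B_2))\simeq H^j(\Pi,C(B_2))\qquad(j\leq N).$$

\emph{Step 4.} Choose $w>(N+1)p^r\dim U$. Let $B_3$ be the quotient of $B_2$ by the ideal generated by all $x^{p^i}$ with $x\in\fk_d$ and $dp^i\geq w$. These elements are primitive, and they are permuted by $\Pi\times\Gm$. So $B_3$ is a Hopf algebra on which $\Pi\times\Gm$ acts. It is finite dimensional, because it is spanned by ordered monomials in finitely many nilpotent elements.

The map $B_2\to B_3$ is bijective in weights $<w$, so $C(B_2)/C(B_3)$ has only weights $\leq-w$. The weights of $\sO(\Pi_{u,r})^{\otimes j}$ are less than $w$ for $j\leq N+1$. By the description in Step 3, this quotient has no $\Pi_r$-hypercohomology in degrees $\leq N+1$. Hence
$$H^j(\Pi_r,C(B_3))\simeq H^j(\Pi_r,C(B_2))\qquad(j\leq N).$$

Finally, $B_3$ is connected graded, so $\Gamma'=\Spec B_3^\vee$ is an infinitesimal group scheme. Its normalized Hochschild complex is $C(B_3)$. Put $\Gamma=\Gamma'\rtimes\Pi_{u,r}$. Then $\Gamma\rtimes\GL(U)=\Gamma'\rtimes\Pi_r$, and the cohomology of this group is $H^*(\Pi_r,C(B_3))$. The proposition follows from \eqref{l-B}(1).
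\end{proof}

\begin{prop}\label{p-var}
Let $2\leq n\leq g$. Let $E$ be a vector bundle on $A$, and let $L$ be either a line bundle on $A$ or the zero sheaf. There is a good morphism $\lambda:X\to A$ with $\dim X=n$ such that for $i<n$ and $P\in\hA\setminus\{0\}$,
\begin{align*}
R^i\pi_*\sL&\simeq R^{i-1}\hS(L)\oplus R^{i-2}\hS(L^{\otimes p}\oplus E),\\
H^i(X,\lambda^*P)&\simeq H^{i-1}(A,L\otimes P)\oplus H^{i-2}(A,(L^{\otimes p}\oplus E)\otimes P).
\end{align*}
\end{prop}

\begin{proof}
Take $N=n+1$, and let $V_0$ be a vector space whose dimension is the rank of $E$. The term $\sH^0=\sO_A$ contributes nothing to the formulas of \eqref{p-app} when $i<g$ and $P\neq0$. So if $L=0$, it suffices to apply \eqref{p-app} to $G=\Sigma_{V_0}\rtimes\Gm$, $J=\GL(V_0)$ and the frame bundle of $E$, and to use \eqref{eq-sph}.

Suppose that $L$ is a line bundle. Let $G_1=\Gamma\rtimes\GL(U)$ be the group of \eqref{p-moore}, and let $J=\GL(V_0)\times\Gm$, where $\Gm$ acts on $G_1$ as there. Put $V=V_0\otimes\sO(\Gamma)$, where $\sO(\Gamma)$ is the $G_1$-module induced from the trivial $\GL(U)$-module. Since $G_1/\GL(U)$ is affine, $H^*(G_1,V)=V_0\otimes H^*(\GL(U),k)$, which is $V_0$ in degree $0$. The group $J$ acts on
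$$G=(\Sigma_V\rtimes\Gm)\rtimes G_1=(\Sigma_V\rtimes\Gamma)\rtimes(\Gm\times\GL(U)),$$
where $G_1$ acts on $\Sigma_V$ through $\GL(V)$.

By \eqref{eq-sph} and \eqref{eq-moore}, the Hochschild--Serre spectral sequence for $\Sigma_V\rtimes\Gm\subset G$ has the following nonzero terms in total degree $\leq N$:
$$E_2^{0,0}=k,\qquad E_2^{1,0}=k(1),\qquad E_2^{2,0}=k(p),\qquad E_2^{0,2}=V_0.$$
They have distinct central characters of $J$. So $H^1(G,k)=k(1)$, $H^2(G,k)=k(p)\oplus V_0$, and $H^j(G,k)=0$ for $3\leq j\leq n$. Apply \eqref{p-app} to the torsor of frames of $E$ and $L$.
\end{proof}

The last example uses no group schemes.

\begin{ex}\label{e-chern}
Let $g>2n\geq 2$, and let $\mu$ be a partition of $n$. We construct smooth closed subschemes $X_q\subset A$ of pure dimension $n$, one for each power $q$ of $p$, such that
\begin{equation}\label{eq-chern}
s_\nu(\Omega_{X_q})=c\,\delta_{\mu\nu}\,q^{2n}+O(q^{2n-1})
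\end{equation}
for all partitions $\nu$ of $n$. Here $c>0$ is a constant.

Let $\sQ$ be the universal bundle on the Grassmannian of rank $n$ quotients of $k^{2n+1}$. Denote the conjugate of a partition $\nu$ by $\nu'$. The classes $c_n(\sQ)s_{\nu'}(\sQ)=s_{\nu'+(1^n)}(\sQ)$, for $\nu$ a partition of $n$, are distinct Schubert classes. By duality, some Schubert variety of dimension $2n$ has intersection number $\delta_{\mu\nu}$ with them. Let $Y$ be a Bott--Samelson resolution of it. Let $H$ be a very ample line bundle on $W=A\times Y$, and write $\sQ$ also for the pullback to $W$. For $q=p^e$, put
$$\mathscr E_q=(F^{e*}\sQ\oplus\sO_W^{\oplus g})\otimes H,$$
where $F$ is the absolute Frobenius. Let $X_q\subset W$ be the zero scheme of a general section of $\mathscr E_q$.

The bundle $\mathscr E_q$ has rank $n+g$ and is a quotient of a sum of copies of $H$. So its sections generate first order jets, and they surject onto its restriction to any subscheme of length two. The first property and the usual dimension count show that $X_q$ is empty or smooth of pure dimension $n$. The length two subschemes of fibers of $W\to A$ form a family of dimension $g+4n$, and each imposes $2(n+g)$ conditions on the section. Since $g+4n<2(n+g)$, none of them lies in $X_q$. So $X_q\to A$ is a closed embedding.

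The Chern roots of $F^{e*}\sQ$ are $q$ times those of $\sQ$. Hence the class of $X_q$ is a polynomial in $q$ with leading term $q^nc_n(\sQ)H^g$. In $K$-theory, $\Omega_{X_q}$ is the restriction of $\Omega_W-\mathscr E_q^\vee$. The class $s_\nu(\Omega_W-\mathscr E_q^\vee)$ is a polynomial in $q$ of degree at most $n$, in which $q^n$ has coefficient $s_\nu(-\sQ^\vee)=s_{\nu'}(\sQ)$. Multiplying gives \eqref{eq-chern} with $c=(H|_{A\times\{y\}})^g$. In particular $X_q$ is nonempty for $q\gg0$.
\end{ex}

\section{Main results}

\begin{prop}\label{p-pos}
Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $\lambda:X\to A$ be generically finite onto its image. Then $\pi_*\sL=0$, the sheaf $R^1\pi_*\sL$ is torsion free, and $r_1\leq r_2$.
\end{prop}

\begin{proof}
Locally on $\hA$, $\bR\pi_*\sL$ is a complex $C^0\to C^1\to\cdots$ of free modules whose fiber at $P$ computes $H^*(X,\lambda^*P)$. The map $C^0\to C^1$ is injective on fibers outside the kernel of $\lambda^*:\hA\to\Pic(X)$. This kernel has codimension at least $n\geq2$. So $C^0\to C^1$ is injective, and its cokernel has projective dimension at most one and is locally free in codimension one. By the Auslander--Buchsbaum formula the cokernel is torsion free. It contains $R^1\pi_*\sL$, which proves the first two assertions.

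For $m$ prime to $p$, let $X_m\to X$ be the pullback of the \'etale cover $[m]:A\to A$. Then
$$h^i(X_m,\sO_{X_m})=\sum_{P\in\hA[m]}h^i(X,\lambda^*P)=r_im^{2g}+O(m^{2g-2}).$$
Indeed, a subvariety of $\hA$ of dimension $d$ contains $O(m^{2d})$ points of $\hA[m]$. To see this, intersect it with the preimages under $[m]$ of $d$ general hyperplanes through the origin.

Let $X'$ be a connected component of $X_m$. The Picard scheme of $X'$ has tangent space $H^1(\sO_{X'})$ and obstruction space $H^2(\sO_{X'})$, so
$$\dim\Alb(X')=\dim\Pic^0(X')\geq h^1(\sO_{X'})-h^2(\sO_{X'}).$$
It is therefore enough to prove that $\sum_{X'}\dim\Alb(X')=O(m^{2g-2})$.

Fix a general complete intersection surface $T\subset X$ of very ample divisors, with $T=X$ if $n=2$. It is generically finite over its image in $A$. By the Lefschetz theorem for fundamental groups, its preimage $T'\subset X'$ is connected, and $\dim\Alb(T')=\dim\Alb(X')$. Let $H$ be very ample on $A$, and let $H'$ be its pullback to $T'$ by the second projection of $X_m=X\times_{A,[m]}A$. Since $[m]^*H\equiv m^2H$, we have
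$$H'^2=\delta m^{-4}(\lambda^*H)^2\cdot T,\qquad K_{T'}\cdot H'=\delta m^{-2}K_T\cdot\lambda^*H,$$
where $\delta$ is the degree of $T'\to T$.

The preimage in $T'$ of a general member of $|H|$ is irreducible by Bertini's theorem \cite[6.3]{Jou83}. Write it as $eC$ with $C$ reduced, so that $C\equiv H'/e$ and $C^2>0$. By the Hodge index theorem, no nonconstant morphism from $T'$ to an abelian variety contracts $C$. So the Jacobian of the normalization of $C$ surjects onto $\Alb(T')$, and
$$\dim\Alb(T')\leq p_a(C)=1+\tfrac12(C^2+K_{T'}\cdot C)\leq2H'^2+|K_{T'}\cdot H'|.$$
The right side is at most $\delta m^{-2}$ times a constant independent of $m$ and $X'$. The degrees $\delta$ add up to $m^{2g}$, so the required bound follows.
\end{proof}

\begin{proof}[Proof of \eqref{t-2}]
Let $E$ be given by \eqref{l-E}. The morphism $K\otimes M^{-m}\to\bR\hS(E)[-2]$ is an isomorphism on cohomology in degrees $\leq g+1$, and this remains true on every derived fiber. Apply \eqref{p-var} with this $E$ and $L=0$.
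\end{proof}

\begin{proof}[Proof of \eqref{t-1}]
It is clear that (2) implies (1). Assume (1). By \eqref{p-pos}, $0\notin I$. If $1\in I$, then $r_1>0$ because $R^1\pi_*\sL$ is torsion free. Then $r_2>0$, so $2\in I$ if $n\geq3$. This is (3).

Assume (3). Apply \eqref{l-E} to $K=\bigoplus_{i\in I,\,i\geq2}\sO_{\hA}[-i]$ to obtain $E$. Let $L$ be an ample line bundle if $1\in I$, and let $L=0$ otherwise. Let $\lambda$ be given by \eqref{p-var}. For $i<n$, the bundle $E$ contributes a line bundle to $R^i\pi_*\sL$ if $i\in I$ and $i\geq 2$, and nothing otherwise. If $1\in I$, then $L$ contributes a nonzero vector bundle in degree $1$ and, when $n\geq3$, one in degree $2\in I$. It contributes nothing else.

So for $i<n$ the sheaf $R^i\pi_*\sL$ is zero if $i\notin I$, and has positive rank if $i\in I$. In the second case $H^i(X,\lambda^*P)\neq0$ for all $P\in\hA$, by semicontinuity. As $\lambda$ is an Albanese morphism, this is (2).
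\end{proof}

\begin{proof}[Proof of \eqref{t-3}]
If $X\subset A$ is smooth, then $\Omega_X$ is globally generated. So $s_\mu(\Omega_X)\geq0$ for all $\mu$, in any characteristic (\cite{FL83}, \cite[12.1.7]{Ful98}). Conversely, suppose that $a_\mu<0$ for some $\mu$. By \eqref{eq-chern}, the sum $\sum a_\nu s_\nu(\Omega_{X_q})$ is negative for $q\gg0$. It is then negative on some connected component of $X_q$. This proves (1).

Let $x_1,\dots,x_n$ be the Chern roots of $\Omega_X$, and put
$$h(x)=\frac{x}{1-e^{-x}}=\sum h_jx^j=1+\frac x2+\frac{x^2}{12}-\frac{x^4}{720}+\cdots.$$
By Serre duality, Riemann--Roch and the Cauchy identity,
$$\chi(X,\omega_X)=\int_X\prod_ih(x_i)=\sum_\mu a_\mu s_\mu(\Omega_X),\qquad a_\mu=\det(h_{\mu_i-i+j}).$$
For $n=1,2,3$ the sum is, respectively,
$$\tfrac12s_{(1)},\qquad\tfrac1{12}s_{(2)}+\tfrac16s_{(1,1)},\qquad\tfrac1{24}\big(s_{(2,1)}+s_{(1,1,1)}\big).$$
Hence $\chi(X,\omega_X)\geq0$ when $n\leq3$.

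Let $n\geq4$ and $\mu=(4,1^{n-4})$. The coefficients of $1/h(-x)=(e^x-1)/x$ are $\epsilon_j=1/(j+1)!$. Applying Pieri's rule three times gives
$$a_\mu=h_3\epsilon_{n-3}-h_2\epsilon_{n-2}+h_1\epsilon_{n-1}-\epsilon_n=-\frac{(n-2)(n-3)}{12\,(n+1)!}<0.$$
By (1), some smooth subvariety $X\subset A$ of dimension $n$ has $\chi(X,\omega_X)<0$.
\end{proof}

\end{document}
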